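\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\title[Shadows of $\ell_p$-balls via Archimedes' theorem]
{Large deviations for shadows of $\ell_p$-balls via Archimedes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
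\noindent We give a short proof of the large deviation principle of
Kabluchko and Sonnleitner for random $k$-dimensional projections of the
unit ball of $\ell_p^n$, $2<p\le\infty$, and of its dual form for
sections. Deleting $k+1$ rows of a random $n\times k$ Stiefel matrix
changes the rescaled projection by a uniformly small amount and leaves a
matrix which is exactly uniform in the unit ball of the operator norm.
Probabilities thereby become volumes, and the entropy in the rate
function arises as their exponential growth rate. No large deviation
result on the Stiefel manifold is used, and neither is Sanov's or
Cram\'er's theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\IB_p^n$ for the unit ball of the norm $\|\cdot\|_p$ on $\IR^n$.
Fix $k\in\IN$ and let $\Pi_{n,k}$ be uniformly distributed on the Stiefel
manifold of $n\times k$ matrices with orthonormal columns. The set
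\[
Z_{n,p}:=n^{1/p-1/2}\,\Pi_{n,k}^{\top}\IB_p^n,\qquad n\ge k,
\]
is an isometric copy of the rescaled shadow of $\IB_p^n$ on the random
subspace $E_{n,k}=\Pi_{n,k}(\IR^k)$. For $p>1$ and large $n$ it is
typically almost a Euclidean ball. Kabluchko and Sonnleitner \cite{KS24}
determined, for $p>2$, the exponential cost of every other shape.
Independently, Prochno, Th\"ale and Tuchel \cite{PTT24} obtained large
deviations for the support function and the volume of $Z_{n,p}$. Upper
tails for $1<p<2$, which decay at a slower speed, are treated in
\cite{GPT26}, and \cite{Pro24} surveys the area. The purpose of this note
is to give a direct proof of the theorem of \cite{KS24}.

Let $\cK^k$ consist of the nonempty compact convex subsets of $\IR^k$. In
terms of the support function $h(K,u)=\sup_{x\in K}\langle x,u\rangle$,
the Hausdorff metric on $\cK^k$ is
\[
\delta_H(K,L)=\sup_{u\in\Sp^{k-1}}|h(K,u)-h(L,u)|,
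\]
see \cite[Sec.~1.8]{Sch14}. Let $\cP(\IR^k)$ be the space of Borel
probability measures on $\IR^k$ with the weak topology, and
$\cP_q(\IR^k)$ the subset of those with finite $q$-th moment. For $q\ge1$
and $\mu\in\cP_q(\IR^k)$, the $L_q$-zonoid $Z_q(\mu)\in\cK^k$ is defined
by
\[
h(Z_q(\mu),u)=\Big(\int_{\IR^k}|\langle x,u\rangle|^q\dd\mu(x)\Big)^{1/q},
\qquad u\in\IR^k;
\]
the right-hand side is sublinear by Minkowski's inequality. We put
$\Ent(\mu)=-\int f\log f\dd x$ if $\mu$ has a Lebesgue density $f$, and
$\Ent(\mu)=-\infty$ if it has none. The standard Gaussian measure on
$\IR^k$ is denoted by $\gamma^{\otimes k}$.

Random elements $Y_n$ of a metric space satisfy a large deviation
principle (LDP) with good rate function $I$ if $I$ takes values in
$[0,\infty]$, has compact sublevel sets, and
\[
\liminf_{n\to\infty}\frac1n\log\IP[Y_n\in U]\ge-\inf_U I,\qquad
\limsup_{n\to\infty}\frac1n\log\IP[Y_n\in F]\le-\inf_F I
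\]
for all open $U$ and all closed $F$, where $\inf\emptyset=\infty$.

\begin{thm}[Kabluchko and Sonnleitner {\cite[Thm.~1]{KS24}}]\label{thm:proj}
For $k\in\IN$, $2<p\le\infty$ and $\frac1p+\frac1q=1$, the random sets
$Z_{n,p}$, $n\ge k$, obey an LDP in $(\cK^k,\delta_H)$ whose good rate
function is
\[
I_p(K)=\inf\big\{\Ent(\gamma^{\otimes k})-\Ent(\mu)\colon
\mu\in\cP_q(\IR^k),\ Z_q(\mu)=K,\ Z_2(\mu)\subset\IB_2^k\big\}.
\]
\end{thm}

There is a dual statement for sections. Let $\cK^k_{(o)}$ be the set of
$K\in\cK^k$ having the origin as an interior point, and let
$K^\circ=\{u\colon h(K,u)\le1\}$ be the polar of such a body.

\begin{thm}[Kabluchko and Sonnleitner \cite{KS24}]\label{thm:section}
For $k,p,q$ as above, the random sets
$K_{n,q}:=\Pi_{n,k}^{\top}(n^{1/q-1/2}\IB_q^n\cap E_{n,k})$, $n\ge k$,
obey an LDP in $\cK^k_{(o)}$ whose good rate function is
$K\mapsto I_p(K^\circ)$.
\end{thm}

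In \cite{KS24}, Theorem~\ref{thm:proj} is deduced from the LDP of Kim and
Ramanan \cite[Thm.~2.8]{KR23} for the empirical measure of the rows of
$\sqrt n\,\Pi_{n,k}$, which extends the case $k=1$ due to Ben Arous,
Dembo and Guionnet \cite{BDG01}. The rate function in \cite{PTT24} is
built from the same result, and this is where the difficulty lies. Kim
and Ramanan use the Bartlett decomposition to express the empirical
measure through a Gaussian empirical measure and its matrix of second
moments. The second is not a weakly continuous function of the first, so
they prove a joint LDP for the pair by an approximate contraction
principle. From there one still has to reach the explicit rate function
and the Wasserstein topology.

We avoid these steps by deleting $k+1$ rows of $\Pi_{n,k}$. The remaining
block is uniformly distributed in the unit ball of the operator norm
(Lemma~\ref{lem:arch}). After rescaling, this ball is described by
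exactly the constraint $Z_2(\mu)\subset\IB_2^k$ in $I_p$, with $\mu$ the
empirical measure of the rows. The constraint defines a compact set of
measures, on which the volume of the matrices with empirical measure near
$\mu$ grows at the exponential rate $\Ent(\mu)$
(Proposition~\ref{pro:ball}). The upper bound is Markov's inequality and
the lower bound is the law of large numbers. Finally, the deleted rows
move the shadow by at most $(k+1)n^{1/p-1/2}$, whatever their values.

\begin{rem}
The ingredients are classical; our contribution is to combine them in
this way. For $k=1$, Lemma~\ref{lem:arch} is Archimedes' theorem that
dropping two coordinates maps the uniform measure on a sphere to the
uniform measure on a ball. In general it is a special case of the known
density of a block of a Haar matrix \cite[Ch.~7]{Eat89}; see
\cite{JKP24} for more on the uniform distribution in the operator norm
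ball. The proof of Proposition~\ref{pro:ball} follows the usual pattern
of Sanov's theorem and of the volume estimate for typical sets
\cite[Ch.~8]{CT06}. Its case $k=1$ is covered by the work of Fr\"uhwirth
and Prochno on Orlicz balls \cite{FP21}. Versions of the compactness and
continuity statements in Lemma~\ref{lem:compact} appear in
\cite{KR18,KS24}, and the passage to shadows and sections by contraction
is that of \cite{KS24}. We prove all of these statements below. Besides
basic facts on weak convergence and convex bodies, we quote only the
Wishart density, the Donsker--Varadhan formula, and the invariance of
LDPs under continuous maps and small perturbations.
\end{rem}

Section~\ref{sec:zonoid} describes the compact set of measures on which
we work. Theorem~\ref{thm:proj} is proved in Section~\ref{sec:proj} and
Theorem~\ref{thm:section} in Section~\ref{sec:sec}.

\section{\texorpdfstring{$L_q$}{Lq}-zonoids and entropy}\label{sec:zonoid}

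We write $\|\cdot\|$ for the Euclidean norm and $I_k$ for the identity
matrix, and we compare symmetric matrices in the positive semidefinite
order. For $\mu\in\cP_2(\IR^k)$ let $\Sigma(\mu)=\int xx^\top\dd\mu(x)$
be the uncentered matrix of second moments. The measures admitted in the
definition of $I_p$ form the set
\[
\cM:=\{\mu\in\cP_2(\IR^k)\colon Z_2(\mu)\subset\IB_2^k\}
=\{\mu\in\cP_2(\IR^k)\colon\Sigma(\mu)\le I_k\}.
\]
We give $\cM$ the weak topology, which is metrizable. By taking the trace
and by Jensen's inequality, every $\mu\in\cM$ satisfies
\begin{equation}\label{eq:moment}
\int\|x\|^2\dd\mu(x)\le k\qquad\text{and}\qquad
Z_q(\mu)\subset\IB_2^k\quad\text{for }1\le q\le2.
\end{equation}

\begin{lem}\label{lem:compact}
The space $\cM$ is compact. If $g\colon\IR^k\to\IR$ is continuous and
$g(x)=o(\|x\|^2)$ as $\|x\|\to\infty$, then $\mu\mapsto\int g\dd\mu$ is
continuous on $\cM$. For $1\le q<2$, the map $Z_q\colon\cM\to\cK^k$ is
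continuous.
\end{lem}

\begin{proof}
The set $\cM$ is tight by \eqref{eq:moment}. It is closed in $\cP(\IR^k)$
because each map $\mu\mapsto\int\langle x,u\rangle^2\dd\mu(x)$ is lower
semicontinuous. By Prokhorov's theorem it is compact.

Let $g_R$ be $g$ truncated at the levels $\pm R$. Given $\varepsilon>0$,
for large $R$ we have $|g(x)-g_R(x)|\le\varepsilon\|x\|^2$ for all $x$.
By \eqref{eq:moment}, the continuous functionals $\int g_R\dd\mu$
therefore converge to $\int g\dd\mu$ uniformly on $\cM$.

Taking $g(x)=|\langle x,u\rangle|^q$, we see that $\mu_j\to\mu$ in $\cM$
implies pointwise convergence of the support functions of $Z_q(\mu_j)$ to
that of $Z_q(\mu)$. These functions are $1$-Lipschitz by
\eqref{eq:moment}, so the convergence is uniform on $\Sp^{k-1}$.
\end{proof}

Next, let $H(\mu|\nu)=\int\log\frac{\mathrm d\mu}{\mathrm d\nu}\dd\mu\ge0$
be the relative entropy, which is $\infty$ unless $\mu\ll\nu$. The
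Donsker--Varadhan formula \cite[Lem.~6.2.13]{DZ10} states that for
$\mu,\nu\in\cP(\IR^k)$,
\begin{equation}\label{eq:DV}
H(\mu|\nu)=\sup_{\varphi}\Big(\int\varphi\dd\mu-\log\int e^{\varphi}\dd\nu\Big),
\end{equation}
where $\varphi$ ranges over the bounded continuous functions. Let $\cV$
be the set of continuous $V\colon\IR^k\to\IR$ such that $V(x)-\|x\|$ is
bounded and $\int e^{-V(x)}\dd x=1$.

\begin{lem}\label{lem:entropy}
For $\mu\in\cM$ we have
\begin{equation}\label{eq:gibbs}
\Ent(\mu)=\inf_{V\in\cV}\int V\dd\mu .
\end{equation}
The entropy is upper semicontinuous on $\cM$, and
$\max_{\cM}\Ent=\Ent(\gamma^{\otimes k})$.
\end{lem}

\begin{proof}
Fix $V_0\in\cV$ and let $\nu$ have density $e^{-V_0}$. As $V_0$ is
$\mu$-integrable, $\Ent(\mu)=\int V_0\dd\mu-H(\mu|\nu)$ is well defined
in $[-\infty,\infty)$. Now \eqref{eq:gibbs} follows from \eqref{eq:DV},
since $V_0-\varphi+\log\int e^\varphi\dd\nu$ runs through $\cV$ as
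$\varphi$ runs through the bounded continuous functions. By
Lemma~\ref{lem:compact}, \eqref{eq:gibbs} is an infimum of continuous
functions of $\mu$, hence upper semicontinuous. Finally,
$\gamma^{\otimes k}\in\cM$, and for $\mu\in\cM$,
\begin{equation}\label{eq:gauss}
\Ent(\gamma^{\otimes k})-\Ent(\mu)
=H(\mu|\gamma^{\otimes k})+\tfrac12\tr(I_k-\Sigma(\mu))\ge0,
\end{equation}
because the Gaussian density is $(2\pi)^{-k/2}e^{-\|x\|^2/2}$ and
$\Ent(\gamma^{\otimes k})=\frac k2\log(2\pi e)$.
\end{proof}

\section{Large deviations in the operator norm ball and the proof of
Theorem~\ref{thm:proj}}\label{sec:proj}

We identify a matrix $x\in\IR^{m\times k}$ with the list
$x_1,\dots,x_m\in\IR^k$ of its rows and put
$L_x=\frac1m\sum_{i=1}^m\delta_{x_i}$. Since
$\Sigma(L_x)=\frac1m x^\top x$, the operator norm ball of radius
$\sqrt m$ is
\[
D_m:=\{x\in\IR^{m\times k}\colon x^\top x\le mI_k\}
=\{x\in\IR^{m\times k}\colon L_x\in\cM\}.
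\]

\begin{lem}\label{lem:arch}
Let $m\ge1$ and $n=m+k+1$. If $A$ consists of the first $m$ rows of
$\Pi_{n,k}$, then $\sqrt m\,A$ is uniformly distributed in $D_m$.
\end{lem}

\begin{proof}
Let $G$ be an $n\times k$ matrix of independent standard Gaussians and
$W=G^\top G$. The matrix $GW^{-1/2}$ has orthonormal columns and its law
is invariant under multiplication from the left by orthogonal matrices.
We may thus take $\Pi_{n,k}=GW^{-1/2}$. Then $A=G_1W^{-1/2}$, where $G_1$
consists of the first $m$ rows of $G$. Let $G_2$ consist of the other
$k+1$ rows.

The Gram matrix of the columns of an $r\times k$ standard Gaussian
matrix, $r\ge k$, has the Wishart density, proportional to
$(\det S)^{(r-k-1)/2}e^{-\tr S/2}$ on the cone of positive definite
matrices $S$, see \cite[Thm.~3.2.1]{Mui82}. For $G_2^\top G_2$ we have
$r=k+1$, and the determinant disappears. Since
$W=G_1^\top G_1+G_2^\top G_2$ with $G_1,G_2$ independent, the density of
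$(G_1,W)$ at $(y,w)$ is proportional to
\[
e^{-\tr(y^\top y)/2}\,e^{-\tr(w-y^\top y)/2}\,\mathbf 1_{\{y^\top y<w\}}
=e^{-\tr w/2}\,\mathbf 1_{\{y^\top y<w\}}.
\]
So, given $W=w$, the matrix $G_1$ is uniform in
$\{y\colon y^\top y<w\}$. The linear bijection
$y\mapsto\sqrt m\,yw^{-1/2}$ maps this set onto the interior of the
convex body $D_m$, which does not depend on $w$.
\end{proof}

\begin{prop}\label{pro:ball}
If $X_m$ is uniformly distributed in $D_m$, then $(L_{X_m})_{m\ge1}$
satisfies an LDP in $\cM$ with good rate function
$\Ent(\gamma^{\otimes k})-\Ent(\,\cdot\,)$.
\end{prop}

\begin{proof}
The function is nonnegative and has compact sublevel sets by
Lemmas~\ref{lem:compact} and~\ref{lem:entropy}. For a Borel set
$B\subset\cM$ put $v_m(B)=\vol\{x\in\IR^{m\times k}\colon L_x\in B\}$, so
that $\IP[L_{X_m}\in B]=v_m(B)/v_m(\cM)$. It suffices to show that
\begin{equation}\label{eq:volume}
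\limsup_{m\to\infty}\frac1m\log v_m(F)\le\sup_F\Ent,\qquad
\liminf_{m\to\infty}\frac1m\log v_m(U)\ge\sup_U\Ent
\end{equation}
for $F$ closed and $U$ open in $\cM$. Indeed, the choice $F=U=\cM$ then
gives $\frac1m\log v_m(\cM)\to\Ent(\gamma^{\otimes k})$, and the LDP
follows by subtraction.

\emph{Upper bound.} Let $s>\sup_F\Ent$ be real. By \eqref{eq:gibbs} and
Lemma~\ref{lem:compact}, the sets
$U_V=\{\mu\in\cM\colon\int V\dd\mu<s\}$, $V\in\cV$, form an open cover of
the compact set $F$. Choose a subcover by $N<\infty$ of them. Each one
satisfies
\[
v_m(U_V)\le\int_{\IR^{m\times k}}e^{ms-V(x_1)-\dots-V(x_m)}\dd x=e^{ms}.
\]
Hence $v_m(F)\le Ne^{ms}$ for all $m$, which gives the first bound in
\eqref{eq:volume}.

\emph{Lower bound.} Let $\mu\in U$ and let $s<\Ent(\mu)$ be real. The
image of $\mu$ under $x\mapsto tx$, $0<t<1$, belongs to $\cM$, has
entropy $\Ent(\mu)+k\log t$ and tends weakly to $\mu$ as $t\uparrow1$.
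Replacing $\mu$ by such an image, we may assume that $\Sigma(\mu)<I_k$.
Let $f$ be the density of $\mu$, let $\xi_1,\xi_2,\dots$ be independent
with law $\mu$, and put $\xi=(\xi_1,\dots,\xi_m)$. By the strong law of
large numbers (see \cite[Thm.~11.4.1]{Dud02} for empirical measures),
almost surely as $m\to\infty$,
\[
L_\xi\to\mu\ \text{ weakly},\qquad \Sigma(L_\xi)\to\Sigma(\mu),\qquad
\frac1m\sum_{i=1}^m\log f(\xi_i)\to-\Ent(\mu).
\]
The second limit shows that eventually $L_\xi\in\cM$, and then the first
shows that eventually $L_\xi\in U$. Together with the third limit, this
means that
\[
T_m=\{x\in\IR^{m\times k}\colon L_x\in U,\ f(x_1)\cdots f(x_m)\le e^{-ms}\}
\]
contains $\xi$ with probability tending to $1$. Thus, for large $m$,
\[
\frac12\le\int_{T_m}f(x_1)\cdots f(x_m)\dd x\le e^{-ms}v_m(U),
\]
which gives the second bound in \eqref{eq:volume}.
\end{proof}

To return to shadows, suppose that $(Y_n)$ satisfies an LDP in a metric
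space with good rate function $I$. We use two standard facts.
\begin{enumerate}
\item[(a)] If $\Phi$ is a continuous map into another metric space, then
$(\Phi(Y_n))$ satisfies an LDP with good rate function
$z\mapsto\inf\{I(y)\colon\Phi(y)=z\}$, see \cite[Thm.~4.2.1]{DZ10}.
\item[(b)] If the distance between $Y_n'$ and $Y_n$ is bounded by a
deterministic null sequence, then $(Y_n')$ satisfies the same LDP as
$(Y_n)$, see \cite[Thm.~4.2.13]{DZ10}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Let $n\ge k+2$ and $m=n-k-1$, let $A$ be as in Lemma~\ref{lem:arch}, and
put $Y_n=Z_q(L_{\sqrt mA})$. Since $m/n\to1$, Lemma~\ref{lem:arch} and
Proposition~\ref{pro:ball} give an LDP for $L_{\sqrt mA}$, indexed by
$n$, in $\cM$. As $q<2$, the map $Z_q$ is continuous on $\cM$, so by (a)
the sequence $(Y_n)$ satisfies an LDP in $\cK^k$ with good rate function
$I_p$.

It remains to compare $Y_n$ with $Z_{n,p}$. Put
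$\alpha=\frac12-\frac1p=\frac1q-\frac12\in(0,\frac12]$. By the duality of
$\ell_p$ and $\ell_q$ and by the definition of $Z_q$,
\begin{equation}\label{eq:support}
h(Z_{n,p},u)=n^{-\alpha}\|\Pi_{n,k}u\|_q,\qquad
h(Y_n,u)=m^{-\alpha}\|Au\|_q .
\end{equation}
Consequently,
\[
h(Z_{n,p},u)-h(Y_n,u)
=n^{-\alpha}\big(\|\Pi_{n,k}u\|_q-\|Au\|_q\big)
-\big(1-(m/n)^{\alpha}\big)h(Y_n,u).
\]
Let $u\in\Sp^{k-1}$. The vector $Au$ arises from the Euclidean unit
vector $\Pi_{n,k}u$ by deleting $k+1$ coordinates, so the first term on
the right lies in $[0,(k+1)n^{-\alpha}]$. So does the subtracted term,
because $0\le h(Y_n,u)\le1$ by \eqref{eq:moment} and
$0\le1-(m/n)^\alpha\le(k+1)/n$. Therefore
\[
\delta_H(Z_{n,p},Y_n)\le(k+1)\,n^{-\alpha},
\]
and (b) finishes the proof.
\end{proof}

\begin{rem}
The LDP of Kim and Ramanan follows in the same way. The measure
$L_n=L_{\sqrt n\,\Pi_{n,k}}$ lies in $\cM$, and if $\varphi$ is
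$1$-Lipschitz with $|\varphi|\le1$, then \eqref{eq:moment} gives
\[
\Big|\int\varphi\dd L_n-\int\varphi\dd L_{\sqrt mA}\Big|
\le\frac{2(k+1)}n+\Big(\sqrt{\frac nm}-1\Big)\sqrt k .
\]
By (b), applied with the bounded Lipschitz metric, $(L_n)$ satisfies the
LDP of Proposition~\ref{pro:ball}. For $0<q<2$, Lemma~\ref{lem:compact}
shows that $\cM$ embeds continuously in $\cP_q(\IR^k)$ with the
$q$-Wasserstein topology, and (a) transfers the LDP to that space. The
rate function is \eqref{eq:gauss} on $\cM$ and $\infty$ elsewhere, as in
\cite[Thm.~2.8]{KR23}.
\end{rem}

\section{Duality and the proof of Theorem~\ref{thm:section}}\label{sec:sec}

A set $K\in\cK^k$ belongs to $\cK^k_{(o)}$ if and only if $h(K,u)>0$ for
all $u\ne0$. If $r\IB_2^k\subset K$ and $\delta_H(K,L)\le\varepsilon r$
with $r>0$ and $0<\varepsilon<1$, then
$(1-\varepsilon)h(K,\cdot)\le h(L,\cdot)\le(1+\varepsilon)h(K,\cdot)$.
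Hence $L\in\cK^k_{(o)}$ and
\[
(1+\varepsilon)^{-1}K^\circ\subset L^\circ\subset(1-\varepsilon)^{-1}K^\circ .
\]
Thus $\cK^k_{(o)}$ is open in $\cK^k$, and polarity, which is an
involution of $\cK^k_{(o)}$, is continuous.

\begin{proof}[Proof of Theorem~\ref{thm:section}]
By \eqref{eq:support} we have $Z_{n,p}\in\cK^k_{(o)}$ and
\[
K_{n,q}=\{u\in\IR^k\colon\|\Pi_{n,k}u\|_q\le n^{1/q-1/2}\}=Z_{n,p}^\circ .
\]
If $I_p(K)<\infty$, then $K=Z_q(\mu)$ for some $\mu$ with a density, so
$h(K,u)>0$ for all $u\neq0$. Therefore $I_p=\infty$ outside
$\cK^k_{(o)}$, and the LDP of Theorem~\ref{thm:proj} restricts to
$\cK^k_{(o)}$. Indeed, the sublevel sets are unchanged, relatively open
sets are open, and the closure in $\cK^k$ of a relatively closed set adds
only points at which $I_p=\infty$. Now apply (a) to the map
$K\mapsto K^\circ$.
\end{proof}

\end{document}
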